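\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}{Open problem}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\gw}{\mathrm{gw}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\PPM}{\textsc{PPM}}
\newcommand{\PPPM}[1]{\textsc{$#1$-Pattern PPM}}
\newcommand{\CPPM}[1]{\textsc{$#1$-Pattern \#PPM}}

\title{The Complexity of Permutation Pattern Matching\\ on Arbitrary Pattern Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problem \PPPM{\cC} asks whether a pattern from a fixed permutation class $\cC$ occurs in a given text. Jelínek, Opler and Pekárek determined its complexity for grid classes with entries of bounded grid-width. They asked whether every class of unbounded grid-width contains monotone grid classes with arbitrarily long paths, and whether the problem is NP-complete for every such class.

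We give a dichotomy that applies to all permutation classes. If the grid-width of $\cC$ grows polynomially, then \PPPM{\cC} is NP-hard under reductions with polynomial advice. Otherwise it is not, under a standard assumption on the circuit complexity of SAT. We also show that, under the exponential time hypothesis (ETH), the occurrences of patterns from $\cC$ can be counted in polynomial time if and only if $\cC$ has bounded grid-width.

Finally, we answer both questions negatively, the second one under ETH. We exhibit a class whose grid-width grows logarithmically and whose pattern matching problem has complexity $n^{\Theta(\log n)}$. A second class has no long paths, yet falls on the hard side of the dichotomy.
\end{abstract}

\section{Introduction}

A permutation $\tau$ \emph{contains} a permutation $\pi$ if some subsequence of $\tau$ is ordered in the same way as $\pi$. Deciding containment is the problem \textsc{Permutation Pattern Matching} (\PPM), and counting the occurrences is the problem \#\PPM. Bose, Buss and Lubiw~\cite{BBL} proved that \PPM\ is NP-complete, while Guillemot and Marx~\cite{GM} proved that it is fixed-parameter tractable in the length of $\pi$. Ahal and Rabinovich~\cite{AR} gave an algorithm whose exponent is the tree-width of a graph associated with $\pi$. Up to a constant factor, this tree-width is the \emph{grid-width} $\gw(\pi)$ of Jelínek, Opler and Valtr~\cite{JOV}.

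A \emph{permutation class} is a set of permutations closed under containment. For a fixed class $\cC$, we study the following problem and its counting version \CPPM{\cC}.

\begin{center}
\begin{tabular}{|rl|}
\hline
\multicolumn{2}{|l|}{\PPPM{\cC}}\\
\emph{Input:} & A permutation $\pi\in\cC$ and a permutation $\tau$ of length $n\ge|\pi|$.\\
\emph{Question:} & Is $\pi$ contained in $\tau$?\\
\hline
\end{tabular}
\end{center}

Jelínek and Kynčl~\cite{JK} classified the classes defined by one forbidden pattern. Jelínek, Opler and Pekárek~\cite{JOP20} classified the grid classes whose entries have bounded grid-width. In both results, the problem is polynomial if the class has bounded grid-width, and NP-complete otherwise.

All the hard classes in these results have the \emph{long path property}: for every $k$, they contain a monotone grid class whose cell graph is a path on $k$ vertices. Let $\gw_\cC(n)$ be the largest grid-width of a permutation in $\cC$ of length at most $n$. In a later paper~\cite{JOP21}, the same authors showed that the long path property forces $\gw_\cC(n)=\Omega(\sqrt n)$, and they derived lower bounds for \CPPM{\cC} from it. Open problems 2 and 3 of~\cite{JOP20} ask whether unbounded grid-width implies the long path property, and whether it implies NP-completeness. The questions were repeated in~\cite{JOP21}, and the first one is still listed as open by Jelínek and Opler~\cite{JO}.

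\paragraph{Our results.}
In Section~\ref{sec:anchors}, we develop a reduction that needs no grid subclass of $\cC$. In Section~\ref{sec:general}, we apply it to arbitrary classes. We prove that polynomial growth of $\gw_\cC$ is the exact condition for NP-hardness of \PPPM{\cC} (Theorem~\ref{thm:main}), and that bounded grid-width is the exact condition for tractability of \CPPM{\cC} (Theorem~\ref{thm:count}). The class is not assumed to be decidable. Unlike the reduction of~\cite{JOP20}, our NP-hardness reduction is non-uniform: it receives a suitable member of $\cC$ as advice.

In Section~\ref{sec:examples}, we answer the two open problems. We give a class with $\gw_\cC(n)=\Theta(\log n)$ whose problem is, under ETH, neither polynomial nor NP-hard (Theorem~\ref{thm:log}). We also give a hard class without the long path property (Theorem~\ref{thm:poly}). We do not determine whether \PPPM{\cC} can be polynomial for some class of unbounded grid-width; see Section~\ref{sec:concl}.

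Several ideas come from earlier work. Long monotone sequences serve as anchors in~\cite{JOP20}. Our encoding of cliques is the grid tiling scheme of Marx~\cite{Marx}, and inclusion--exclusion is used for \#\PPM\ by Berendsohn, Kozma and Marx~\cite{BKM}. The use of grid minors follows the classification of homomorphism problems by Grohe~\cite{Grohe}. Lemma~\ref{lem:shrink} adapts protrusion decompositions~\cite{Meta}. The logarithmic class is a permutation analogue of the power graphs of Lozin, Razgon and Zamaraev~\cite{LRZ} and the layered wheels of Sintiari and Trotignon~\cite{ST}.

\section{Preliminaries}\label{sec:prelim}

We regard a permutation as a finite set of points in the plane with distinct $x$-coordinates and distinct $y$-coordinates. Every subset is again a permutation. An \emph{embedding} is a map that preserves the order in both coordinates. A \emph{monotone interval} is a monotone sequence whose points are consecutive in both coordinates. Note that the preimage of an increasing interval under an embedding is an increasing interval, possibly empty.

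\paragraph{Grid-width.}
An \emph{$x$-run} of a set $S\subseteq\pi$ is a maximal subset of $S$ that is consecutive in the left-to-right order of $\pi$, and \emph{$y$-runs} are defined in the same way. The \emph{grid-complexity} of $S$ is the larger of its numbers of $x$-runs and $y$-runs. A \emph{grid tree} is a rooted binary tree whose leaves are the points of $\pi$. Its width is the largest grid-complexity of the leaf set of a subtree, and $\gw(\pi)$ is the least width of a grid tree. Deleting a point lowers the grid-width by zero or one, and by zero if the point lies in a monotone interval of length two.

The \emph{incidence graph} $G_\pi$ joins two points of $\pi$ if they are consecutive in at least one coordinate. We use the first part of the next theorem without further reference.

\begin{theorem}[\cite{JOV}, \cite{AR,BKM}]\label{thm:algo}
We have $\gw(\pi)=\Theta(\tw(G_\pi)+1)$. Both \PPM\ and \#\PPM\ can be solved in time $n^{O(\gw(\pi))}$.
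\end{theorem}

\paragraph{Griddings and grid minors.}
A \emph{gridding} cuts the plane into columns and rows, jointly called \emph{strips}, along lines that avoid all points. For a gridded permutation $S$, let $R(S)$ be the following graph on the strips. Consecutive columns are adjacent, and so are consecutive rows. A column and a row are joined by a \emph{cell edge} if their intersection contains a point of $S$.

\begin{lemma}\label{lem:R}
We have $\tw(R(S))=O(\gw(S))$. If every strip contains at most $K$ points, then $\gw(S)=O(K\cdot\tw(R(S)))$.
\end{lemma}
\begin{proof}
For the first bound, replace each point in a tree decomposition of $G_S$ by its row and its column. The empty strips can be ignored, since they only subdivide edges or form pendant paths. For the second bound, replace each strip in a tree decomposition of $R(S)$ by its points.
\end{proof}

We call the $g\times g$ grid graph the \emph{$g$-grid}. An \emph{induced minor} is a minor obtained without deleting edges, so two of its branch sets are adjacent exactly when the corresponding vertices are.

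\begin{theorem}[Chekuri and Chuzhoy~\cite{CC}]\label{thm:cc}
A graph of tree-width $t$ has a $g$-grid minor with $g=t^{\Omega(1)}$.
\end{theorem}

\begin{theorem}[Korhonen~\cite{Kor}]\label{thm:kor}
For every fixed $\Delta$, a graph of maximum degree at most $\Delta$ and tree-width $t$ has an induced $g$-grid minor with $g=\Omega(t^{1/10})$.
\end{theorem}

A graph with a subcubic minor contains a subdivision of that minor. In particular, by Theorem~\ref{thm:cc}, a graph of tree-width $t$ has a subcubic subgraph of tree-width $t^{\Omega(1)}$.

\paragraph{Complexity assumptions.}
ETH implies that, for some $\eta>0$, 3-colourability of $\nu$-vertex graphs cannot be decided in time $O(2^{\eta\nu})$~\cite{IPZ}. Splitting the vertices into $k$ groups and listing the colourings of each group reduces this problem to finding a $k$-clique in a graph with at most $k3^{\lceil\nu/k\rceil}$ vertices. We call a problem \emph{non-uniformly NP-hard} if SAT has a polynomial-time many-one reduction to it with polynomial advice.

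\section{Anchored grids}\label{sec:anchors}

The \emph{$x$-range} of a point set is the smallest interval containing its $x$-coordinates, and the \emph{$y$-range} is defined likewise. An \emph{anchor system} in $\pi$ is a set $Z$ of monotone subsequences, called \emph{anchors}, with pairwise disjoint $x$-ranges and pairwise disjoint $y$-ranges. It defines a gridding with one column and one row for the ranges of each anchor. The remaining $|Z|+1$ columns and $|Z|+1$ rows are the \emph{gaps}. The \emph{gap graph} of $Z$ is the subgraph of $R(\pi)$ formed by the gaps and the cell edges between them.

In this section, we show that a grid minor in a gap graph makes pattern matching hard, and that such a minor can be obtained from large grid-width.

\begin{proposition}\label{prop:red}
There is a constant $c$ with the following property. Suppose we are given an integer $k\ge2$, a permutation $\pi$, a system of $r$ anchors in $\pi$, a model of the $ck$-grid as a minor of the gap graph, and a graph $G$ with $N$ vertices and at least one edge.
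\begin{enumerate}
\item[(a)] We can decide whether $G$ has a $k$-clique using $2^{O(r)}$ queries to \#\PPM, each computable in polynomial time, with a pattern contained in $\pi$ and a text of length $O(rN^4)$.
\item[(b)] Suppose that $\pi$ has no monotone interval of length three and that every anchor has at least $cr^2N^4$ points. Then we can compute in polynomial time a pattern $\sigma\subseteq\pi$ and a text $\tau$ of length $O(r^2N^4)$ such that $\tau$ contains $\sigma$ if and only if $G$ has a $k$-clique.
\end{enumerate}
\end{proposition}

Let $F_k$ be the following plane cubic digraph. It has a directed cycle $C_{ij}$ for each $(i,j)\in[k]^2$, and these cycles are arranged in a $k\times k$ array. Any two neighbouring cycles are joined by two edges, one in each direction, called \emph{links}. Each vertex is an end of exactly one link. Within a column we compare points by their $x$-coordinates, and within a row by their $y$-coordinates.

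\begin{lemma}\label{lem:middle}
In the setting of Proposition~\ref{prop:red}, we can find a subdivision $H$ of $F_k$ in the gap graph, and a point of $\pi$ in the cell of each edge of $H$, with the following property. At every vertex of degree three, the point of the link lies between the two points of the cycle.
\end{lemma}
\begin{proof}
Replace every vertex of $F_k$ by a centre $o$ surrounded by two hexagons $h_0\dots h_5$ and $h'_0\dots h'_5$. Join $o$ to $h_0,h_2,h_4$, join $h_i$ to $h'_i$ for odd $i$, and attach the three original edges at $h'_0,h'_2,h'_4$. The resulting graph is subcubic. It is a plane $k\times k$ array of pieces of bounded size in which only neighbouring pieces are joined, so it is a minor of the $ck$-grid for a suitable $c$. Hence the gap graph contains a subdivision of it. Choose any point for each edge of this subdivision.

Three paths leaving $o$ can all turn one step clockwise, or all one step anticlockwise, in each hexagon. They can thus reach the three original edges in any of the three cyclic shifts. One of these shifts connects the middle point at $o$ to the link. Keeping only the chosen paths gives $H$.
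\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:red}]
We call the points chosen in Lemma~\ref{lem:middle} \emph{active}. There are at most $3(r+1)\le6r$ of them, and no two lie in the same cell. Every vertex $v$ of $H$ has one incoming and one outgoing active point on the cycle or link that passes through $v$. If $v$ has degree three, a third active point lies between these two.

\emph{The text.} We first construct a text $\tau$ for any $\sigma\subseteq\pi$ that includes all active points. The \emph{labels} of a strip that is a vertex of $H$ are the pairs in $V(G)^2$. Every other strip has a single dummy label. Let $D_{ii}$ consist of the pairs $(u,u)$, and for $i\ne j$ let $D_{ij}$ consist of the pairs of adjacent vertices. For a link between $C_{ij}$ and $C_{i,j+1}$, let $\varphi$ be the projection of $V(G)^2$ to the first coordinate. For a link between $C_{ij}$ and $C_{i+1,j}$, let $\varphi$ be the projection to the second coordinate. Fix a linear order of $V(G)$. At the vertices of the cycles, order the labels lexicographically. At the inner vertices of a link, use a linear order that sorts the labels primarily by $\varphi$.

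The points of $\tau$ are triples $(p,\alpha,\beta)$, called \emph{copies} of $p$. Here $p\in\sigma$, while $\alpha$ is a label of the column of $p$ and $\beta$ is a label of its row. We include a triple under the following conditions:
\begin{itemize}
\item if $p$ is an active point of $C_{ij}$, we require $\alpha=\beta\in D_{ij}$;
\item if $p$ is an active point of a link, we require $\varphi(\alpha)=\varphi(\beta)$;
\item if $p$ is not active, there is no requirement.
\end{itemize}
From left to right, the copies are sorted first by the column of $p$, then by $\alpha$, and then by the position of $p$ in $\sigma$, with ties broken arbitrarily. In a column of $H$, we sort $\alpha$ increasingly if the incoming point precedes the outgoing one, and decreasingly otherwise. The bottom-to-top order is defined in the same way from the rows and $\beta$. Every point has between $1$ and $N^4$ copies.

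\begin{claim}\label{cl:clique}
If $G$ has a $k$-clique, then some embedding of $\sigma$ into $\tau$ maps every point to one of its own copies. Conversely, if some embedding maps every active point to one of its own copies, then $G$ has a $k$-clique.
\end{claim}

Given a clique $u_1,\dots,u_k$, assign the label $(u_i,u_j)$ to the vertices of $C_{ij}$ and to the inner vertices of the links leaving it. Map each point to the copy carrying the labels of its two strips. This is an embedding.

For the converse, consider the labels of the images at a vertex $v$ of $H$. The incoming label is at most the outgoing one, and the label of a third point lies between them. Going around $C_{ij}$, the labels never decrease. So they all equal some $d_{ij}\in D_{ij}$, and so do the labels of the links at the vertices of $C_{ij}$. Along a link, the value of $\varphi$ never decreases. The two opposite links between neighbouring cycles therefore force equality in the relevant coordinate. Since the pairs $d_{ii}$ are diagonal, we get $d_{ij}=(u_i,u_j)$ for some vertices $u_1,\dots,u_k$, and these form a clique. This proves Claim~\ref{cl:clique}.

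\emph{Part (a).} Let $\sigma$ consist of the active points. For each $Y\subseteq\sigma$, count the occurrences of $\sigma$ that avoid all copies of the points of $Y$. Inclusion--exclusion gives the number of occurrences that use exactly one copy of every point. Such an occurrence has the same number of points as $\sigma$ in every strip. Its embedding thus preserves cells, and so it maps every point to its own copy. Claim~\ref{cl:clique} finishes this part.

\emph{Part (b).} For each anchor $A$, let $e_A$ be a median point of $A$. We call $e_A$ and its neighbours in $G_\pi$ the \emph{spoilers} of $A$. There are at most $5r$ spoilers in total. Put $s=11rN^4$. The lines through the spoilers cut each anchor into $O(r)$ parts. Hence we can choose \emph{blocks} $A^-,A^+\subseteq A$, to the left and to the right of $e_A$, each of $2s+1$ points, whose ranges contain no spoiler. Every spoiler of $A$ then lies strictly between $A^-$ and $A^+$ in at least one coordinate.

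Let $\sigma$ consist of the active points, the spoilers and the blocks. A point lying in both ranges of an anchor has a single copy, and we identify it with this copy. Each block is a monotone interval of both $\sigma$ and $\tau$, and $|\tau|-|\sigma|\le s$.

Let $f$ be any embedding of $\sigma$ into $\tau$. By Claim~\ref{cl:clique}, it suffices to show that $f$ maps every active point to its own copy. Suppose that the centre $a$ of a block is the $i$-th point of $\sigma$ from the left. Then both $a$ and $f(a)$ have positions in $[i,i+s]$ in $\tau$. Hence \emph{the centre of every block is mapped into that block}.

\begin{claim}\label{cl:block}
No active point is mapped into a block.
\end{claim}

By symmetry, suppose that $A$ is increasing and $f(p)\in A^+$ for an active point $p$. Let $X=\{x_1,\dots,x_h\}$ be the set of points of $\sigma$ in the smallest rectangle containing $A^-\cup A^+$, listed from left to right. The corresponding rectangle of $\tau$ also contains exactly $X$. Let $x_i$ be the centre of $A^-$. Since $f(x_i)\in A^-$, the point $p$ is above and to the right of $x_i$. Being active, it is then above and to the right of all of $X$. Therefore $f$ maps $x_i,\dots,x_h,p$ into $X$, and each of $x_i,\dots,x_h$ moves strictly to the left.

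Let $I=\{x_1,\dots,x_j\}$ be the longest initial segment of $X$ that is an increasing interval of $\sigma$. It contains $A^-$, and it is also an increasing interval of $\tau$. We have $j<h$, since otherwise $e_A$ and its neighbours would form a monotone interval of length three in $\pi$. Now $f(x_j)$ and $f(x_{j+1})$ both lie in $I$, so $x_j$ and $x_{j+1}$ belong to the increasing interval $f^{-1}(I)$. They are consecutive in it, because any point between them would lie in $X$. Thus $I\cup\{x_{j+1}\}$ is an increasing interval, a contradiction. This proves Claim~\ref{cl:block}.

An active point $p$ does not lie between the centres of $A^-$ and $A^+$ in either coordinate, so $f(p)$ does not lie between their images. Hence $f(p)$ is not a copy of a spoiler. By Claim~\ref{cl:block}, it is a copy of an active point $p'$. As every centre stays in its block, $p$ and $p'$ lie on the same side of every anchor in both coordinates. They share a cell, and so $p'=p$.
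\end{proof}

The next lemma produces the grid minor. The difficulty is that removing an anchor merges two columns and two rows at the same time.

\begin{lemma}\label{lem:open}
Let $Z$ be an anchor system in $\pi$. Let $\rho\subseteq\pi$ avoid the ranges of all anchors and have at most six points in every gap. Let $\rho^+$ consist of $\rho$ and one point of each anchor. Then the gap graph of some $Z'\subseteq Z$ has a $g$-grid minor with $g=\Omega(\gw(\rho^+)^{1/10})$.
\end{lemma}
\begin{proof}
We may assume $Z\neq\emptyset$. Define a graph $\Gamma$ on $Z$. Two anchors are adjacent if they border a common gap, or if one borders the column and the other borders the row of the same point of $\rho$. The degrees of $\Gamma$ are at most $52$. Map each point of $\rho$ to an anchor bordering its column, and each other point of $\rho^+$ to its own anchor. This map has fibres of size at most $13$, and it sends adjacent vertices of $G_{\rho^+}$ to vertices at distance at most two. Hence $\gw(\rho^+)=O(\tw(\Gamma)+1)$.

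Let $F$ be the $g$-grid. Obtain $F^*$ by replacing each edge $uv$ with new vertices $a,b,c_1,\dots,c_5$ and the edges $ua$, $ab$, $bc_i$ and $c_iv$ for $i\in[5]$. The graph $F^*$ is a minor of an $O(g)$-grid, and hence an induced minor of a grid twice as large. By Theorem~\ref{thm:kor}, it is an induced minor of $\Gamma$ for some $g$ as in the statement. Let $B_w$ denote the branch set of a vertex $w$.

For every edge $uv$ of $F$, we modify the model as follows. Take a shortest path in $B_a$ from a neighbour of $B_u$ to a neighbour of $B_b$. Move all its vertices except the first one, $z$, to $B_b$, and replace $B_a$ by $\{z\}$. Starting at $z$, scan the anchors to the left, to the right, upwards and downwards. In each direction, note the first of the sets $B_{c_1},\dots,B_{c_5}$ that is met, if any. Keep one of these five sets that was not noted, call it $B_c$, and discard the other four.

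Let $U$ be the union of all remaining branch sets, and put $Z'=Z\setminus U$. Every member of $U$ lies in one column and one row among the gaps of $Z'$, and these two gaps are adjacent. For $B\subseteq U$, let $S(B)$ be the set of gaps of $Z'$ that contain a member of $B$. By the definition of $\Gamma$, if $B$ is connected in $\Gamma$, then $S(B)$ is connected in the gap graph of $Z'$.

The members of $U$ in a single gap of $Z'$ are consecutive anchors of $Z$, so they form a path in $\Gamma[U]$. By the choice of $B_c$, this path never meets both sets $B_a$ and $B_c$ of one edge of $F$. Since the model is induced, the sets $S(B_u)$ for $u\in V(F)$ are pairwise disjoint. For an edge $uv$, the set $S(B_u\cup B_a\cup B_b\cup B_c\cup B_v)$ is connected. Any gap in it outside $S(B_u)\cup S(B_v)$ contains only anchors from $B_a\cup B_b\cup B_c$, so it is used by no other vertex or edge of $F$. Thus $F$ is a minor of the gap graph.
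\end{proof}

\section{General permutation classes}\label{sec:general}

The main goal of this section is the following dichotomy.

\begin{theorem}\label{thm:main}
For every permutation class $\cC$, one of the following holds:
\begin{itemize}
\item Either there is $\varepsilon>0$ such that $\gw_\cC(n)\ge n^\varepsilon$ for all large $n$, and \PPPM{\cC} is non-uniformly NP-hard, or
\item for every $\varepsilon>0$ there are infinitely many $n$ such that $\gw_\cC(n)<n^\varepsilon$, and for these $n$, all instances of \PPPM{\cC} of length at most $n$ are solved in time $n^{O(n^\varepsilon)}$.
\end{itemize}
If there is $\delta>0$ such that SAT on inputs of size $m$ needs circuits of size $2^{m^\delta}$ for all large $m$, then \PPPM{\cC} is non-uniformly NP-hard exactly in the first case.
\end{theorem}

Proposition~\ref{prop:red}(b) needs anchors whose length is much larger than their number. To find them, we show that grid-width can be concentrated on few points at a polynomial loss.

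\begin{lemma}\label{lem:shrink}
If $|\pi|\le m$ and $\gw(\pi)\ge t$, then $\pi$ has a subset $\rho$ of $O(t^{3/2}\sqrt m)$ points with $\gw(\rho)=\Omega(\sqrt t)$.
\end{lemma}
\begin{proof}
We use a standard way of cutting a rooted binary tree with $s$ marked leaves. For every $q\ge1$, the leaves can be partitioned into $O(1+s/q)$ sets with at most $q$ marked leaves each, so that every set is the leaf set of a subtree or a difference of two such sets. Indeed, call a node heavy if it has more than $q$ marked leaves below it. The heavy nodes form a subtree with at most $s/q$ leaves, which splits into $O(s/q)$ paths. We group the subtrees hanging off each path greedily. In a grid tree, the grid-complexity of each resulting set is at most twice the width.

We may assume that $t$ is an integer and, after deleting points, that $\gw(\pi)=t$. Put $w=\sqrt t$. Cut an optimal grid tree of $\pi$, with all leaves marked, into $O(\sqrt m)$ sets $P$ of at most $\lceil\sqrt m\,\rceil$ points. If $\gw(P)\ge w$ for one of them, we are done.

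Otherwise, in each $P$ mark the at most $8t$ points that have a neighbour in $G_\pi$ outside $P$. Cut an optimal grid tree of the permutation $P$, with $q=1$, into $O(t)$ sets $Q$. Each $Q$ has grid-complexity at most $2w$ in $P$ and at most one marked point. Thus only $O(w)$ edges of $G_\pi$ leave $Q$, and $Q$ has $O(w)$ runs in $\pi$. Call the connected components of the graphs $G_\pi[Q]$ \emph{clusters}. Altogether, the clusters have $O(tw\sqrt m)$ runs.

Let $M$ be the graph obtained from $G_\pi$ by contracting every cluster. Each cluster induces a graph of tree-width $O(w)$ and has $O(w)$ boundary points, that is, points with a neighbour outside it. In a tree decomposition of $M$, replace each cluster by its boundary points. Then attach a decomposition of each cluster with its boundary points added to all bags. This shows that $\tw(G_\pi)=O(w(\tw(M)+1))$, and hence $\tw(M)+1=\Omega(\sqrt t)$.

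For each cluster, form the bipartite multigraph on its $x$-runs and $y$-runs in which every point joins the two runs containing it. This multigraph is connected, and we put the points of one of its spanning trees into $\rho$. Then $|\rho|=O(t^{3/2}\sqrt m)$, and every run keeps at least one point. Clusters therefore stay connected in $G_\rho$, and adjacent clusters stay adjacent. So $M$ is a minor of $G_\rho$.
\end{proof}

\begin{lemma}\label{lem:anchors}
Suppose that $\gw_\cC(n)\ge n^\varepsilon$ for all large $n$. Then there is $\gamma>0$ such that for all large $n$, the class $\cC$ contains a permutation $\pi$ of length at most $n$ with the following properties. It has no monotone interval of length two. It has a system of at most $2n^{\varepsilon/100}$ anchors, each of at least $n^{\varepsilon/5}$ points, whose gap graph has a $\lceil n^\gamma\rceil$-grid minor.
\end{lemma}
\begin{proof}
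Let $\pi\in\cC$ be a shortest permutation with $\gw(\pi)\ge n^\varepsilon$. It has no monotone interval of length two. Put $K=\lceil n^{\varepsilon/2}\rceil$, and fix a gridding with between $K$ and $2K$ points in every strip. By Lemma~\ref{lem:R}, we have $\tw(R(\pi))=\Omega(n^{\varepsilon/2})$. Hence $R(\pi)$ has a subcubic subgraph of tree-width $n^{\Omega(1)}$. Let $\rho$ contain one point for each cell edge of this subgraph. Then $\rho$ has at most three points in every strip, and $\gw(\rho)=n^{\Omega(1)}$ by Lemma~\ref{lem:R}.

Suppose that $|\rho|\le n^\alpha$ and $\gw(\rho)\ge n^\beta$ for constants $0<\beta\le\alpha/10$. Lemma~\ref{lem:shrink} gives a subset for which the same bounds hold with $0.7\alpha$ and $\beta/3$. After a number of such steps depending only on $\varepsilon$, we have $m:=|\rho|\le n^{\varepsilon/100}$, and still $\gw(\rho)=n^{\Omega(1)}$.

At most $2m$ strips meet $\rho$. By the Erdős--Szekeres theorem, each of them contains a monotone subsequence of $\pi$ of length at least $\sqrt K$. Cut each such sequence by the horizontal and vertical lines through $\rho$, and keep a part of length $L=\Omega(\sqrt K/m)$ whose ranges avoid $\rho$.

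To make the $x$-ranges disjoint, sweep from left to right. As soon as some unserved sequence has $\lfloor L/2m\rfloor$ points since the previous cut, serve it by keeping just these points, and make a new cut. Each other sequence loses at most $\lfloor L/2m\rfloor$ points per cut, so all sequences are served. A second sweep makes the $y$-ranges disjoint. We obtain at most $2m$ anchors of length $\Omega(\sqrt K/m^3)$, which is at least $n^{\varepsilon/5}$ for large $n$.

Every strip that meets $\rho$ contains an anchor. So a gap meets at most two such strips parallel to it, and it contains at most six points of $\rho$. Lemma~\ref{lem:open} now gives the required system.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the first case, we reduce from \textsc{Clique}. For graphs with $N$ vertices, choose $n$ polynomial in $N$ and large enough that $N\le n^{\varepsilon/100}$ and $cN\le n^\gamma$. The advice consists of the permutation, the anchors and the grid minor from Lemma~\ref{lem:anchors}. Since $cr^2N^4\le4cn^{6\varepsilon/100}\le n^{\varepsilon/5}$ for large $n$, Proposition~\ref{prop:red}(b) applies for every clique size $2\le k\le N$. The resulting pattern is contained in $\pi$, so it belongs to $\cC$.

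The second case follows from Theorem~\ref{thm:algo}. Suppose that in this case there is a non-uniform reduction from SAT, with output length at most $m^a$ on inputs of size $m$. Taking $m=\lfloor n^{1/a}\rfloor$, we obtain circuits of size $2^{O(m^{2a\varepsilon})}$ for infinitely many $m$. As $\varepsilon$ is arbitrary, this contradicts the stated assumption.
\end{proof}

For counting, the anchors may be single points, so the rate of growth plays no role.

\begin{theorem}\label{thm:count}
Assume ETH. For every permutation class $\cC$, the problem \CPPM{\cC} is solvable in polynomial time if and only if $\cC$ has bounded grid-width.
\end{theorem}
\begin{proof}
One direction is Theorem~\ref{thm:algo}. Suppose that $\cC$ has unbounded grid-width and that the problem is polynomial. Fix $k$ and take $\pi_k\in\cC$ of sufficiently large grid-width. Regard every point of $\pi_k$ as an anchor. Lemma~\ref{lem:open} with $\rho=\emptyset$ gives an anchor system whose gap graph has a $ck$-grid minor. With this finite object built into the algorithm, Proposition~\ref{prop:red}(a) finds $k$-cliques in time $O(N^d)$, where $d$ does not depend on $k$. Then 3-colourability is decidable in time $O(3^{d\nu/k})$ for every $k$, contradicting ETH.
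\end{proof}

The same threshold holds for the decision problem when the class is \emph{substitution-closed}, that is, when replacing a point of a member by a tiny copy of any member always yields a member.

\begin{corollary}\label{cor:subst}
Assume ETH. For a substitution-closed class $\cC$, the problem \PPPM{\cC} is solvable in polynomial time if and only if $\cC$ has bounded grid-width.
\end{corollary}
\begin{proof}
If the grid-width is unbounded, then $\cC$ contains $12$ and $21$, and hence the permutation $2,1,4,3,\dots,2W,2W-1$ for every $W\ge2$. Substitute it for every point of $\pi_k$ in the previous proof. The result has no monotone interval of length three. Each anchor can be replaced by an increasing sequence of length $W$ without losing the grid minor. We conclude as before, using Proposition~\ref{prop:red}(b) with $W=\lceil cr^2N^4\rceil$.
\end{proof}

\section{Classes without long paths}\label{sec:examples}

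Recall that the long path property implies $\gw_\cC(n)=\Omega(\sqrt n)$~\cite{JOP21}. We now present two classes whose grid-width is unbounded but grows more slowly.

For a positive integer $x$, let $\ell(x)$ be the largest power of two dividing $x$. The map $x\mapsto x+2\ell(x)$ preserves $\ell$ and is therefore injective. Let $\cH$ be the class of all permutations formed by finitely many of the points $(x,\,x+2\ell(x))$.

\begin{theorem}\label{thm:log}
We have $\gw_\cH(n)=\Theta(\log n)$. In particular, $\cH$ has unbounded grid-width and does not have the long path property. The problem \PPPM{\cH} can be solved in time $n^{O(\log n)}$. Under ETH, it is not NP-hard and cannot be solved in time $n^{o(\log n)}$.
\end{theorem}

\begin{lemma}\label{lem:upper}
Every permutation in $\cH$ of length $n$ has grid-width $O(\log n)$.
\end{lemma}
\begin{proof}
Represent each of the $n$ points $(x,y)$ by the open real interval from $x$ to $y$, called its \emph{arc}. The length of an arc is a power of two, and arcs of equal length are disjoint. Call a non-integer $z$ \emph{good for $L$} if it lies in at most $\log_2(3n)+1$ arcs of length at most $L$. The arcs shorter than $L/3n$ have total length less than $L/3$, and every non-integer outside them is good for $L$. So the middle third of any interval of length $L$ contains a number good for $L$.

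Start with an interval containing all arcs. Recursively split each interval $J$ at a number in its middle third that is good for $|J|$, until all intervals are shorter than one. Both ends of every interval $J$ in the recursion are good for $|J|$. The sets $S_J$ of points with $x\in J$ define a grid tree.

A nonempty $S_J$ is a single $x$-run. It differs from the set of points with $y\in J$, which forms at most one $y$-run, in the points whose arc has exactly one end in $J$. Such an arc contains an end of $J$, so only $O(\log n)$ of these arcs have length at most $|J|$. The ends of a longer arc are divisible by a power of two exceeding $|J|/2$. There are at most two such integers in $J$, and each is an end of at most two arcs. Hence $S_J$ has $O(\log n)$ $y$-runs.
\end{proof}

\begin{lemma}\label{lem:lower}
For all $g\ge2$ and $W\ge1$, the class $\cH$ contains an explicit permutation of length $O(Wg2^g)$ with no monotone interval of length three, and with a system of at most $g2^{g+1}$ anchors of length $W$ whose gap graph has an explicit $g$-grid minor.
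\end{lemma}
\begin{proof}
Let $M$ be the least power of two with $M\ge2W+2$, put $U=g2^{g+1}$, and take the points with $x\le MU$. Every point with even $x$ is higher than the points next to it on the left and right, so no three consecutive points are monotone.

Put $u_{s,i}=s2^{g+1}+2^i$ for $0\le s<g$ and $1\le i\le g$. For every $0\le u<U$ other than the numbers $u_{s,i}$, take the anchor formed by the points with $x=Mu+1,Mu+3,\dots,Mu+2W-1$. Both of its ranges lie strictly between $Mu$ and $M(u+1)$.

For $1\le u<U$, consider the column and the row containing the coordinate $Mu$. They are gaps, and the point $(Mu-1,Mu+1)$ makes them adjacent. Contract them to a vertex $[u]$. The only coincidences among these vertices are $[u_{s,i}]=[u_{s,i}+1]$. The point with $x=Mu$ joins $[u]$ to $[u+2\ell(u)]$ whenever $u+2\ell(u)<U$. Hence, for each $0\le i\le g$, the vertices $[u]$ with $\ell(u)=2^i$ form a path $P_i$.

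The paths $P_1,\dots,P_g$ are disjoint, and each $P_i$ meets $P_0$ exactly in $[u_{0,i}],\dots,[u_{g-1,i}]$, in this order. The $g$ subpaths of $P_0$ from $[u_{s,1}]$ to $[u_{s,g}]$ are disjoint, and each visits $P_1,\dots,P_g$ in this order. Together, these paths contain a subdivision of the $g$-grid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Lemma~\ref{lem:lower} with $W=1$ and Lemma~\ref{lem:R} give $\gw_\cH(n)=\Omega(\log n)$, and Lemma~\ref{lem:upper} gives the matching upper bound. Theorem~\ref{thm:algo} provides the algorithm. NP-hardness would then put SAT in quasi-polynomial time, contradicting ETH.

For the lower bound, reduce 3-colourability on $\nu$ vertices to finding a $k$-clique, with $k=\lceil\sqrt\nu\,\rceil$ and $N=2^{O(\sqrt\nu)}$. Apply Lemma~\ref{lem:lower} with $g=ck$ and a sufficiently large $W=2^{O(\sqrt\nu)}$. Proposition~\ref{prop:red}(b) produces, in time $2^{O(\sqrt\nu)}$, an equivalent instance of \PPPM{\cH} of length $n=2^{O(\sqrt\nu)}$. An $n^{o(\log n)}$ algorithm would thus decide 3-colourability in time $2^{o(\nu)}$.
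\end{proof}

Our second class shows that the hard case of Theorem~\ref{thm:main} reaches beyond the long path property. It is based on a Z-order of the plane. For non-negative integers $a$ and $b$, let $a_j$ be the digits of $a$ in base four, let $b_j$ be the binary digits of $b$, and put
\[
z(a,b)=\sum_{j\ge0}(a_j+4b_j)8^j,\qquad p(a,b)=\bigl(z(a,b),\,z(a+1,b)\bigr).
\]
Let $\cZ$ be the class of all permutations formed by finitely many of the points $p(a,b)$.

\begin{theorem}\label{thm:poly}
We have $\gw_\cZ(n)=\Omega(n^{1/4})$ and $\gw_\cZ(n)=O(n^{1/3})$. Hence $\cZ$ does not have the long path property, while \PPPM{\cZ} is non-uniformly NP-hard.
\end{theorem}
\begin{proof}
An integer interval is \emph{aligned} if its first element is divisible by its length. A \emph{tile of order $j$} is a product of aligned intervals of lengths $4^j$ and $2^j$. The map $z$ is injective and sends every tile to an interval.

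For the lower bound, take the $16^h$ points $p(a,b)$ with $a<8^h$ and $b<2^h$. The points $p(a,b)$ and $p(a+1,b)$ are consecutive in $y$ if $4$ divides $a+1$, and in $x$ otherwise. So the $2^h$ values of $b$ give $2^h$ disjoint connected sets in the incidence graph. The $2^h$ tiles of order $h$ give another such family, and every set of one family meets every set of the other. The unions of one set from each family form a bramble of order at least $2^h$, so the tree-width is at least $2^h-1$.

For the upper bound, let $S$ be a set of $n$ pairs $(a,b)$ and put $d=\max(2,\lceil\log_8n\rceil)$. Let $J$ be an aligned interval of length $2^j$. Call an integer $\alpha$ \emph{good for $J$} if it is divisible by $4^{\max(j-d,0)}$ and $S$ has at most $8\cdot2^d$ pairs in $\{\alpha-1\}\times J$. A \emph{box of order $j$} is a set $[\alpha,\alpha')\times J$ with $\alpha'-\alpha\le4^j$ and with both $\alpha$ and $\alpha'$ good for $J$. All of $S$ lies in one box of large order.

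If $j\le d$, every integer is good. If $j>d$, any $4^{j-1}/2$ consecutive integers include $4^d/8$ multiples of $4^{j-d}$, and one of these is good because $n\le8^d$. An integer good for $J$ is good for both halves of $J$. Thus every box of order $j\ge1$ splits into a bounded number of boxes of order $j-1$. This recursion defines a tree of bounded degree whose leaves are single pairs, and making it binary costs a constant factor in width.

It remains to bound the grid-complexity of a box. The interval $[\alpha,\alpha')$ is a union of aligned intervals, at most six of each length $4^{j-i}$ for $0\le i\le\min(d,j)$. Hence the box is a union of $O(2^d)$ tiles, and its points form $O(2^d)$ $x$-runs. For the same reason, the points with $(a+1,b)$ in the box form $O(2^d)$ $y$-runs. These two sets differ in $O(2^d)$ points, since $\alpha$ and $\alpha'$ are good. The grid-width is therefore $O(2^d)=O(n^{1/3})$.

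The hardness follows from the lower bound and Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:concl}

Theorem~\ref{thm:main} locates the boundary of NP-hardness, and Theorem~\ref{thm:log} shows that it differs from the boundary of polynomial-time solvability. We have located the latter for counting and for substitution-closed classes. For the decision problem on a general class of slowly growing grid-width, our argument does not supply long enough anchors.

\begin{problem}
Under a standard complexity assumption, is \PPPM{\cC} superpolynomial for every class $\cC$ of unbounded grid-width?
\end{problem}

The second case of Theorem~\ref{thm:main} speaks about infinitely many lengths. A positive answer to the next question would give a running time of $2^{n^{o(1)}}$ on all inputs in that case.

\begin{problem}
Does every permutation class satisfy either $\gw_\cC(n)=n^{\Omega(1)}$ or $\gw_\cC(n)=n^{o(1)}$?
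\end{problem}

Finally, we have not determined the minimal forbidden patterns of $\cH$, and we do not know whether intermediate complexity can arise from finitely many restrictions.

\begin{problem}
Is there a class defined by finitely many forbidden patterns whose grid-width is unbounded and grows as $n^{o(1)}$?
\end{problem}

\end{document}
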